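\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\f}{\mathsf f}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\title{Rigidity and attraction to solitary waves for large solutions of the Zakharov--Kuznetsov equation on a cylinder with a non-analytic transverse profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

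\begin{document}
\maketitle

\begin{abstract}
We study the Zakharov--Kuznetsov equation on $\R\times\T_L$ around a shear background $V(y)$, or with a transverse dispersion coefficient $\gamma(y)$. We assume that the profile is nowhere real analytic on some interval. This condition is generic, and it allows profiles arbitrarily close to a constant in $C^\infty$. We prove that every nonzero nonradiating solution of finite energy is a solitary wave or a multi-soliton of the KdV equation. There is no restriction on the period or on the size of the solution, and no spectral assumption. It follows that every finite energy solution, seen from any path moving to the right, is locally close to a solitary wave or to zero for most times. We also obtain soliton resolution for solutions made of separating packets of arbitrary size. The proof treats the equation as a control system in the variable $y$ and produces infinitely many conservation laws by Lie brackets.
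\end{abstract}

\section{Introduction}

This paper concerns large solutions of the Zakharov--Kuznetsov equation
\begin{equation}\label{ZK}
u_t+\partial_x(\Delta u+u^2)=0,\qquad (x,y)\in\Sigma=\R\times\T_L,
\end{equation}
where $\T_L=\R/2\pi L\mathbb Z$ and $L>0$, and of its transversally inhomogeneous version
\begin{equation}\label{eq}
u_t+\partial_x(u_{xx}-Hu+u^2)=0,\qquad H=-\partial_y\gamma(y)\partial_y-2V(y).
\end{equation}
Here $u$ is real valued, and $\gamma>0$ and $V$ are continuous on $\T_L$. After a change to a moving frame, which adds a constant to $V$, we may and do assume that the lowest eigenvalue of $H$ is $0$. The mass and the energy are
\[
M(u)=\int_\Sigma u^2,\qquad E(u)=\int_\Sigma\Bigl(\frac12u_x^2+\frac12\gamma u_y^2-Vu^2-\frac13u^3\Bigr).
\]
Two cases of \eqref{eq} will be considered. Every function $V(y)$ is a stationary solution of \eqref{ZK}, and for $\gamma=1$ the equation \eqref{eq} says exactly that $V+u$ solves \eqref{ZK}. For $V=0$ and any $\gamma$, all solutions of the Korteweg--de Vries (KdV) equation solve \eqref{eq}. Among them are the line solitary waves $Q_c(x-ct)$, where $Q_c(x)=\frac{3c}2\cosh^{-2}(\sqrt c\,x/2)$.

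The equation \eqref{ZK} was introduced in \cite{ZK} as a model for ion-acoustic waves in a magnetized plasma. Molinet and Pilod \cite{MP} proved its global well-posedness in $H^1(\Sigma)$. Palacios \cite{Pa} studied the Cauchy problem in the plane on a bounded background.

The transverse instability of line solitary waves in the plane is due to Rousset and Tzvetkov \cite{RT}. On the cylinder, Yamazaki \cite{Y1} showed that $Q_c$ is stable for $c\le 4/(5L^2)$ and unstable for larger $c$. The dynamics near the threshold was described in \cite{Y1,Pe}. In \cite{Y2,Y3}, Yamazaki constructed center stable manifolds for the unstable waves and showed that all other nearby solutions leave a neighborhood of the wave. These results do not follow a solution after its exit. On numerical evidence, Klein, Saut and Stoilov \cite{KSS} conjectured that it forms new solitary waves. This is an instance of the soliton resolution conjecture; see also Komech \cite{Ko} for the conjecture that attraction to solitary waves holds for generic equations.

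A basic obstacle is the possible existence of solutions which never radiate but are not solitary waves, such as breathers and elastic collisions. Martel and Merle \cite{MM} excluded compact solutions of this kind near a soliton of the generalized KdV equation. Their Liouville theorem was extended to \eqref{ZK} near stable solitary waves in \cite{CMPS,FHRY,Y1}. Far from solitary waves, complete answers are available for integrable equations \cite{ES,Fr,GGM} and for radial energy critical wave equations \cite{DKM}. For large solutions of the Zakharov--Kuznetsov equation, decay in sublinear regions is studied in \cite{MMPP}, and breathers of a special form are excluded in \cite{FFMP}. We know of no earlier classification of large nonradiating solutions on the cylinder.

We obtain such a classification under either of the following assumptions. In both, $J\subset\T_L$ is a nonempty open interval, which may be arbitrarily short.
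\begin{itemize}
\item[(A)] $\gamma=1$, and $V$ is real analytic at no point of $J$.
\item[(B)] $V=0$, and $\gamma$ is real analytic at no point of $J$.
\end{itemize}
A \emph{finite energy solution} on an interval $I$ is a distributional solution $u\in L^\infty(I;H^1(\Sigma))$ of \eqref{eq}. It is \emph{global} if $I=\R$. Every $u_0\in H^1(\Sigma)$ has a global finite energy solution with $E(u(t))\le E(u_0)$ (Lemma \ref{mass}). Our results hold for all finite energy solutions, so uniqueness is not needed. A \emph{solitary wave} with speed $c>0$ is a nonzero $\varphi\in H^1(\Sigma)$ such that
\[
-\varphi_{xx}+H\varphi+c\varphi=\varphi^2 .
\]
We use the same name for the solution $\varphi(x-ct,y)$, and we write $\mathcal S$ for the set of all solitary waves. Linear waves do not travel to the right. We therefore call a global solution \emph{nonradiating} if, for some $\beta>0$,
\begin{equation}\label{nonrad}
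\lim_{t\to+\infty}\norm{u(t)}_{L^2(x<\beta t)}=\lim_{t\to-\infty}\norm{u(t)}_{L^2(x>\beta t)}=0 .
\end{equation}

Our main result is the following rigidity theorem.

\begin{theorem}\label{T1}
Assume {\rm(A)} or {\rm(B)}.
\begin{enumerate}
\item Let $u$ be a finite energy solution on $[t_1,t_2]$, $t_1<t_2$. Suppose that $e^{ax}u(t_1)$ and $e^{-ax}u(t_2)$ belong to $L^2(\Sigma)$ for some $a>0$. Then either $u=\varphi(x-ct,y)$ for some $\varphi$ and $c\in\R$, or {\rm(B)} holds and $u$ does not depend on $y$.
\item Let $u\ne0$ be a nonradiating global finite energy solution. Then either $u$ is a solitary wave, or {\rm(B)} holds and $u$ is a multi-soliton of the KdV equation.
\end{enumerate}
\end{theorem}

Thus there is no breather moving to the right and no homoclinic or heteroclinic orbit between solitary waves. There is also no elastic collision, apart from those of the KdV equation.

\begin{remark}
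The assumptions are generic in $C^k(\T_L)$ for $0\le k\le\infty$. Indeed, the smooth functions satisfying $|g^{(l)}|\le n^{l+1}l!$ for all $l$ on a given interval form a closed set with empty interior. By Hadamard's gap theorem, an explicit example is
\[
\gamma(y)=1+\varepsilon\sum_{n\ge1}e^{-n^2}\cos(2^ny/L),\qquad 0<\varepsilon<1 .
\]
The sum may be multiplied by a cutoff function with arbitrarily small support.
\end{remark}

The next theorem applies to arbitrary data. For a global solution $u$, let $c_+(u)$ be the supremum of the speeds of those $\varphi\in\mathcal S$ which are weak $H^1$ limits of $u(t_n,\cdot+x_n,\cdot)$ for some $t_n\to+\infty$ and $x_n\in\R$. We set $c_+(u)=0$ if there is no such $\varphi$. Let
\[
\mathcal S_K=\{0\}\cup\{\varphi\in\mathcal S:\norm{\varphi}_{H^1}\le K\},\qquad E_*(m)=\inf\{E(g):M(g)=m\}.
\]
For $m>0$ we have $-\infty<E_*(m)<0$, by the Gagliardo--Nirenberg inequality and scaling in $x$.

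\begin{theorem}\label{T2}
Assume {\rm(A)} or {\rm(B)}. Let $u$ be any global finite energy solution, and let $K=\sup_t\norm{u(t)}_{H^1}$.
\begin{enumerate}
\item For all $0<\beta<1$ and $R>0$,
\[
\lim_{T\to\infty}\ \sup_\rho\ \frac1T\int_0^T\inf_{\varphi\in\mathcal S_K}\norm{u(t,\cdot+\rho(t),\cdot)-\varphi}_{L^2(|x|<R)}\,dt=0,
\]
where the supremum is over all Lipschitz paths with $\beta\le\dot\rho\le\beta^{-1}$.
\item For every $b>c_+(u)$ we have $\norm{u(t)}_{L^2(x>bt)}\to0$ as $t\to+\infty$.
\item If $E(u(t))\le E_0$ for $t\ge0$, then $c_+(u)M(u)\ge\frac92E_*(M(u))-7E_0$. In particular, a solitary wave emerges whenever $E_0<\frac9{14}E_*(M(u))$.
\end{enumerate}
\end{theorem}

If the solution eventually consists of separating packets, then we get convergence for all times. Nothing is assumed about the size or the shape of the packets.

\begin{theorem}\label{T3}
Assume {\rm(A)} or {\rm(B)}. For each $\beta>0$ there is $\varepsilon_0>0$ with the following property. Let $u$ be a global finite energy solution. Let $\rho_1,\dots,\rho_N$ be Lipschitz functions on $[0,\infty)$, and put $\rho_{N+1}(t)=\beta t$. Suppose that, for some $\delta,R>0$, we have $\dot\rho_j-\dot\rho_{j+1}\ge\delta$ for $1\le j\le N$, and
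\[
\norm{u(t)}_{L^2(|x-z|<1)}\le\varepsilon_0\quad\text{if } t\ge0,\ z\ge\beta t,\ \min_{j\le N}|z-\rho_j(t)|\ge R .
\]
Then there are sets $\mathcal K_j\subset\mathcal S\cup\{0\}$, compact and connected in $L^2$, on each of which $M$ is constant, and there are $\varphi_j(t)\in\mathcal K_j$, such that for every $b>\beta$
\[
\lim_{t\to+\infty}\Bigl\|u(t)-\sum_{j=1}^N\varphi_j(t)(\cdot-\rho_j(t),\cdot)\Bigr\|_{L^2(x>bt)}=0 .
\]
\end{theorem}

In particular, we can describe the solutions which stay near a given solitary wave, stable or not.

\begin{corollary}\label{C}
Assume {\rm(A)} or {\rm(B)}. Let $\varphi\in\mathcal S$ have speed $c$, and let $0<\beta<c$. If
$\sup_{t\ge0}\inf_{q}\norm{u(t)-\varphi(\cdot-q,\cdot)}_{H^1}$
is small enough, then the conclusion of Theorem \ref{T3} holds with $N=1$. If {\rm(B)} holds, $\varphi=Q_c$, and $5c/4$ is not an eigenvalue of $H$, then $\mathcal K_1$ is a single line solitary wave.
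\end{corollary}

\begin{remark}
Our results do not cover $\gamma=1$, $V=0$, because the proof depends on the failure of analyticity. They also stop short of soliton resolution for all data and all times. We do not classify waves with nonpositive mean velocity, and we do not exclude infinitely many collisions.
\end{remark}

We now explain the proof. For an exponentially localized solution, \eqref{eq} is an ordinary differential equation in $y$ for the pair $(u,\gamma u_y)$, and the profile acts as a control. The trajectory obeys the constraint that $\int u\,dx$ is independent of $t$ for every $y$. When we differentiate a constraint in $y$, either the coefficient of the control vanishes, or the control is a rational function of the state. In the second case a Cauchy--Kovalevskaya argument shows that the profile is analytic. Hence the constraints are stable under a Lie algebra of vector fields. The nonlinearity makes this algebra so large that only traveling waves and solutions independent of $y$ remain.

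Several ideas come from earlier work. That the absence of radiation forces analyticity is known for non-scattering obstacles \cite{CV,SS}. The use of generic or rough controls to separate Lie brackets goes back to control theory and stochastic analysis \cite{So,HM}. We use Kato's weighted estimate \cite{Ka}, the monotonicity method of \cite{MM,MMT,LM,Fr}, and the scales of Banach spaces of \cite{Ni}. The treatment of translations in Section 5 is in the spirit of \cite{MV}.

Section 2 collects the estimates on the mass. In Section 3 we prove regularity in $(t,x)$ and study the equation in $y$. Theorem \ref{T1} is proved in Section 4, and Theorem \ref{T2} in Section 5. Section 6 contains the proofs of Theorem \ref{T3} and Corollary \ref{C}.

\section{Preliminaries}

The equation is invariant under $u(t,x,y)\mapsto u(-t,-x,y)$. A finite energy solution satisfies $u_t\in L^\infty H^{-2}$, and we always take the representative which is weakly continuous in $H^1$. We define the mass density and the mass flux by
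\[
m_u=\int_{\T_L}u^2\,dy,\qquad \f_u=\int_{\T_L}\Bigl(-3u_x^2-\gamma u_y^2+2Vu^2+\frac43u^3\Bigr)dy,
\]
and we put $\mathcal F(u)=\int_\R\f_u\,dx$.

\begin{lemma}\label{mass}
If $u$ is a finite energy solution and $\psi(x)$ is bounded together with three derivatives, then
\begin{equation}\label{id}
\frac d{dt}\int\psi\,m_u\,dx=\int(\psi'\f_u+\psi'''m_u)\,dx .
\end{equation}
In particular, $M$ is conserved and $u$ is continuous in $L^2$. Every $u_0\in H^1(\Sigma)$ has a global finite energy solution with $E(u(t))\le E(u_0)$.
\end{lemma}
\begin{proof}
Let $u^\epsilon$ be a mollification of $u$ in $x$. Then $u^\epsilon\in L^\infty H^1$ and $u^\epsilon_t\in L^\infty H^{-1}$. Pair the mollified equation with $2\psi u^\epsilon$ and integrate by parts. The nonlinear term is $2\int(\psi u^\epsilon)_x(u^2)^\epsilon$, which tends to $\frac43\int\psi'u^3$. This gives \eqref{id}. Weak continuity and conservation of $M$ give continuity in $L^2$.

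For existence, apply the spectral projection $1_{[0,n]}(-\partial_x^2+H)$ to the datum and to the nonlinearity. We get an ordinary differential equation which conserves $M$ and $E$. By the Gagliardo--Nirenberg inequality its solutions are bounded in $H^1$, uniformly in $t$ and $n$. A subsequence converges in $C_{\rm loc}(\R;L^2_{\rm loc})$ to a solution. The limit conserves mass, so at each time the convergence is strong in $L^2$ and in $L^3$. The energy inequality follows by lower semicontinuity.
\end{proof}

Let $\Lambda$ be an interval of length one. Put $\mu=\int_\Lambda m_u$ and $q=\int_{\Lambda\times\T_L}(u_x^2+\gamma u_y^2-2Vu^2)$. The Gagliardo--Nirenberg inequality gives $\int_{\Lambda\times\T_L}|u|^3\le C\mu(q+\mu)^{1/2}$. Since $H\ge0$, Young's inequality shows that for any weight $\omega>0$ with $|\omega'|\le\omega$,
\begin{equation}\label{cell}
\int_\Lambda\omega\f_u\,dx\le C(\mu^{1/2}+\mu)\int_\Lambda\omega m_u\,dx .
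\end{equation}
For $0<a\le1$ we set
\[
\psi(x)=(1+e^{-ax})^{-1},\qquad \I(t,z)=\int\psi(x-z)m_u(t,x)\,dx .
\]
Then $0<\psi'\le\min(\psi,e^{-a|x|})$, $|\psi''|\le a\psi'$ and $|\psi'''|\le a^2\psi'$. The next lemma gives the monotonicity properties of $\I$.

\begin{lemma}\label{mono}
Let $u$ be a finite energy solution.
\begin{enumerate}
\item There is $C_*=C_*(M(u))$ such that $\I(t,z+C_*t)$ is nonincreasing in $t$, and
\[
\int e^{ax}m_u(t)\,dx\le e^{C_*(t-s)}\int e^{ax}m_u(s)\,dx\qquad(t\ge s).
\]
\item Let $\beta>0$ and $a^2\le\beta/4$. There is $\varepsilon_0>0$, independent of $u$, with the following property. Let $z(t)$ be Lipschitz with $\dot z\ge\beta/2$. Let $d(t)$ be the distance from $z(t)$ to the set
$B(t)=\{z:\norm{u(t)}_{L^2(|x-z|<1)}>\varepsilon_0\}$. Then
\[
\frac d{dt}\I(t,z(t))\le C(M(u))\,e^{-ad(t)} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{id} and \eqref{cell}, $\partial_t\I\le C_*\int\psi'(x-z)m_u=-C_*\partial_z\I\le C_*\I$. This proves the first claim of (i). For the second, apply Gronwall's lemma, multiply by $e^{az}$ and let $z\to\infty$.

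For (ii), we have
\[
\frac d{dt}\I(t,z(t))\le\int\psi'(x-z(t))\Bigl(\f_u-\frac\beta4m_u\Bigr)dx .
\]
Divide $\R$ into unit intervals. By \eqref{cell}, those with $\mu\le\varepsilon_0^2$ contribute nonpositively if $\varepsilon_0$ is small. The others lie in $B(t)$, where $\psi'(x-z(t))\le e^{-ad(t)}$, and we apply \eqref{cell} again.
\end{proof}

As in \cite{LM,Fr}, monotonicity turns the absence of radiation into decay.

\begin{lemma}\label{decay}
If $u$ satisfies \eqref{nonrad}, then there is $a>0$ such that $e^{a|x|}u(t_0)\in L^2$ for every $t_0$.
\end{lemma}
\begin{proof}
By \eqref{nonrad} and continuity in $L^2$, there is $R$ such that $B(t)\subset[\beta t-R,\infty)$ for $t\ge t_0$. Apply Lemma \ref{mono}(ii) with $z(t)=\beta t/2-A$ and $A$ large. For $t\ge t_0$ we get
\[
M-\I(t_0,z(t_0))\le M-\I(t,z(t))+Ce^{-aA}.
\]
By \eqref{nonrad}, $M-\I(t,z(t))\to0$ as $t\to+\infty$. Hence $\int_{x<-A}m_u(t_0)\le Ce^{-aA}$. The reflection symmetry gives the same bound on $x>A$. It remains to decrease $a$.
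\end{proof}

\section{Regularity of localized solutions}

In Sections 3 and 4, $u$ is a solution as in Theorem \ref{T1}(i). By Lemma \ref{mono}(i) and its reflected version, after decreasing $a\le1$ we have
\begin{equation}\label{loc}
w^2u\in L^\infty((t_1,t_2);L^2),\qquad w(x)=\cosh ax .
\end{equation}
Constants may depend on $u$. For a time interval $I$ we put
\[
|g|_I=\norm{wg}_{L^2(I\times\Sigma)},\qquad [g]_I=\norm{wg}_{L^\infty(I;L^2)}+\norm{wg}_{L^2(I;H^1)} .
\]
Ladyzhenskaya's inequality gives $|g_1g_2|_I\le C[g_1]_I[g_2]_I$. We begin with a linear smoothing estimate.

\begin{lemma}\label{lin}
Let $0<d\le1$, and let the bounded interval $I'$ contain the $d$-neighborhood of $I$. If $z_t+\partial_x(z_{xx}-Hz+F)=0$ on $I'$, then
\begin{align}
[z]_I&\le C\bigl(d^{-1}|z|_{I'}+|F|_{I'}\bigr),\label{L1}\\
|z_t|_I&\le C\Bigl(d^{-1}(|z|_{I'}+|z_x|_{I'})+\sum_{l\le2}|\partial_x^lF|_{I'}\Bigr),\label{L2}
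\end{align}
whenever the right sides are finite. If $F=qz+F_0$ with $q\in L^\infty(I';L^4)$ and $[z]_{I'}<\infty$, then \eqref{L1} holds with $F_0$ in place of $F$, and with $C$ depending on the norm of $q$.
\end{lemma}
\begin{proof}
Take $\chi\in C_c^\infty(I')$ with $0\le\chi\le1$, $\chi=1$ on $I$ and $|\chi'|\le C/d$. We take the Fourier transform in $(t,x)$, with dual variables $(\omega,\xi)$, and expand in eigenfunctions of $H$, with eigenvalues $\lambda\ge0$. With $\zeta=i\xi\mp a$ and $p=i\omega+\zeta^3-\lambda\zeta\pm2a$, we obtain
\[
p\,(e^{\pm ax}\chi z)^\wedge=-\zeta\,(e^{\pm ax}\chi F)^\wedge+\bigl(e^{\pm ax}(\chi'\pm2a\chi)z\bigr)^\wedge .
\]
Here $\operatorname{Re}p=\pm a(3\xi^2+\lambda+2-a^2)$. So, with $\kappa^2=1+\xi^2+\lambda$,
\[
\kappa^2\le C|p|,\qquad \norm{1/p}_{L^2_\omega}\le C/\kappa,\qquad |\omega|\le C(1+|\xi|)|p| .
\]
The form domain of $H$ is $H^1(\T_L)$. Hence the first two bounds give \eqref{L1}, with $[\chi z]_{I'}$ on the left and $|\chi F|_{I'}$ on the right. The third gives \eqref{L2}. For the last claim, use
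\[
|q\chi z|_{I'}\le\norm q_{L^\infty L^4}\norm{w\chi z}_{L^2L^4}\le\epsilon[\chi z]_{I'}+C_\epsilon|z|_{I'}
\]
and absorb the first term.
\end{proof}

For $\alpha=(j,k)$ we write $\partial^\alpha=\partial_x^j\partial_t^k$ and $|\alpha|=j+2k$. For $\alpha'=(j',k')\le\alpha$ we have
\begin{equation}\label{binom}
\binom j{j'}\binom k{k'}\le\binom{|\alpha|}{|\alpha'|}.
\end{equation}
Let
\[
\tn g_I=\sum_{i,l\in\{0,1\}}\bigl|(1+H)^{1/2}\partial_t^i\partial_x^lg\bigr|_I .
\]
This is equivalent to the norm of $wg$ in the Hilbert tensor product $H^1(I)\otimes H^1(\R)\otimes H^1(\T_L)$. Therefore $\tn{g_1g_2}_I\le C\tn{g_1}_I\tn{g_2}_I$. The following proposition shows that $u$ is analytic in $x$ and of Gevrey class $2$ in $t$.

\begin{proposition}\label{gev}
For every compact interval $I\subset(t_1,t_2)$ there is $C$ such that $\tn{\partial^\alpha u}_I\le C^{|\alpha|+1}|\alpha|!$ for all $\alpha$.
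\end{proposition}
\begin{proof}
\emph{Step 1.} We show that $\tn u$ is finite. In this step all norms are taken on arbitrary compact subintervals of $(t_1,t_2)$. By \eqref{loc} and $u\in L^\infty L^6$ we have $|u^2|<\infty$, so $[u]<\infty$ by \eqref{L1}.

Suppose that $[\partial_x^lu]<\infty$ for $l<j$. Let $\delta_h$ be the difference quotient in $x$, and let $q=u+u(\cdot,\cdot+h,\cdot)$. Then $z=\delta_h\partial_x^{j-1}u$ solves the linear equation with
\[
F=qz+F_0,\qquad F_0=\sum_{l=1}^{j-1}\binom{j-1}l\partial_x^lq\;\delta_h\partial_x^{j-1-l}u .
\]
Both $|z|$ and $|F_0|$ are bounded uniformly in $h$. Lemma \ref{lin} gives $[\partial_x^ju]<\infty$, and this holds for all $j$ by induction.

Now \eqref{L2} gives $|\partial_x^ju_t|<\infty$ for all $j$. The same argument with difference quotients in $t$ gives first $[u_t]<\infty$ and then $[u_{xt}]<\infty$. Hence $\tn u<\infty$.

\emph{Step 2.} For $0\le d\le d_0$, let $I_d$ be the closed $(d_0-d)$-neighborhood of $I$. Here $d_0\le1$ is so small that $I_0\subset(t_1,t_2)$. Put
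\[
A_\alpha=\sup_{0<d\le d_0}\frac{d^{|\alpha|}}{|\alpha|!}\tn{\partial^\alpha u}_{I_d},
\]
and define $B_\alpha$ in the same way with $u^2$ in place of $u$. By \eqref{binom}, $B_\alpha\le C\sum_{\alpha'\le\alpha}A_{\alpha'}A_{\alpha-\alpha'}$.

The linear equation commutes with $(1+H)^{1/2}$, $\partial_t$ and $\partial_x$. We apply Lemma \ref{lin} on $I_d\subset I_{d'}$, where $d'=d(|\alpha|+1)/(|\alpha|+2)$. Since $(d/d')^{|\alpha|+2}\le4$, we obtain
\begin{align*}
A_{j+1,k}&\le C(A_{j,k}+B_{j,k}),\\
A_{j,k+1}&\le C(A_{j,k}+A_{j+1,k}+B_{j,k}+B_{j+1,k}+B_{j+2,k}).
\end{align*}
By induction on $k$, and on $j$ for fixed $k$, all $A_\alpha$ are finite. The polynomials $S_n(\epsilon)=\sum_{0<|\alpha|\le n}A_{j,k}\epsilon^{j+3k}$ then satisfy
\[
S_n(\epsilon)\le C\epsilon(1+S_n(\epsilon))^2\qquad(0\le\epsilon\le1),
\]
with $C$ independent of $n$. Since $S_n(0)=0$, continuity gives $S_n(\epsilon)\le1$ as long as $4C\epsilon<1$. This proves the estimate.
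\end{proof}

From now on we fix a compact interval $I\subset(t_1,t_2)$ with nonempty interior. For a small $\delta_0>0$ and $1\le r\le3$, let $\G_r$ be the space of smooth functions $g(t,x)$ on $I\times\R$ with
\[
\norm g_r=\sum_\alpha\frac{(\delta_0r)^{|\alpha|}}{|\alpha|!}\sup_{I\times\R}w|\partial^\alpha g|<\infty .
\]
By \eqref{binom}, $\G_r$ is a Banach algebra. Its elements are real analytic in $x$. If $\delta_0$ is small, Proposition \ref{gev} and the embedding $H^1(\T_L)\subset C^{1/2}$ show that $y\mapsto u(\cdot,\cdot,y)$ is continuous into $\G_3$.

With $\theta(x)=(1+\tanh x)/2$, we define
\[
\mathcal Tg=\int_{-\infty}^xg_t\,dx'-\theta(x)\int_\R g_t\,dx',\qquad \D=\partial_x^2+\mathcal T,\qquad \NN(g)=\D g+g^2 .
\]
So $\mathcal Tg=\partial_x^{-1}g_t$ when $\int g\,dx$ is independent of $t$. The correction term only serves to preserve decay for general $g$. We have
\[
\sup w|\mathcal Tg|\le C\sup w|g_t|,\qquad \partial_x\mathcal Tg=g_t-\theta'\int g_t\,dx,\qquad w|\partial_x^j\theta'|\le C^{j+1}j! .
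\]
For small $\delta_0$ it follows that $\norm{\mathcal Tg}_r\le C\norm{g_t}_r$. Therefore
\begin{equation}\label{nag}
\norm{\D g}_r\le C(r'-r)^{-2}\norm g_{r'}\qquad(1\le r<r'\le3).
\end{equation}

Put $\sigma=1/\gamma$, $v=\gamma u_y$ and $\bm u=(u,v)$. We test \eqref{eq} against a function of $y$ and integrate in $x$. This gives
\begin{equation}\label{charge}
\partial_t\int_\R u(t,x,y)\,dx=0\qquad\text{for every }y,
\end{equation}
and, in the weak sense,
\begin{equation}\label{ode}
u_y=\sigma v,\qquad v_y=-\NN(u)-2Vu .
\end{equation}
The last right side is continuous into $\G_r$ for $r<3$, and $\int\sigma v\,dy=0$. Hence $\bm u\in C^1(\T_L;\G_r^2)$ for all $r<3$. We need two properties of the system \eqref{ode}. The first is uniqueness.

\begin{lemma}\label{uniq}
Let $q\in C(\T_L;\G_2)$. Suppose that $(z,\zeta)\in C^1(\T_L;\G_2^2)$ solves
\[
z_y=\sigma\zeta,\qquad \zeta_y=-\D z-(2V+q)z .
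\]
If $(z,\zeta)$ vanishes at one point $y_0$, then it vanishes identically.
\end{lemma}
\begin{proof}
By \eqref{nag}, for $h>0$ and $1\le r<r'\le2$,
\[
\norm{z(y_0\pm h)}_r\le C(r'-r)^{-2}\int_0^h\!\!\int_0^{h_1}\norm{z(y_0\pm h_2)}_{r'}\,dh_2\,dh_1 .
\]
We iterate this $n$ times with $r'-r=1/n$ and get
\[
\norm{z(y_0\pm h)}_1\le\frac{(Cn^2h^2)^n}{(2n)!}\sup_y\norm z_2 .
\]
For small $h$ the right side tends to $0$ as $n\to\infty$. So the zero set of $(z,\zeta)$ is open and closed.
\end{proof}

The second property is that a profile given by a feedback law is analytic. By a polynomial on a Banach space we mean a finite sum of bounded multilinear forms evaluated on the diagonal.

\begin{lemma}\label{CK}
Suppose that near $y_0$ we have $\sigma(y)=\mathcal R_1(\bm u(y))$ and $V(y)=\mathcal R_2(\bm u(y))$. Here each $\mathcal R_i$ is a quotient of polynomials on $\G_1^2$ whose denominator does not vanish at $\bm u(y_0)$. Then $\sigma$ and $V$ are real analytic near $y_0$.
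\end{lemma}
\begin{proof}
By \eqref{ode}, \eqref{nag} and induction, $\sigma$, $V$ and $\bm u$ are $C^\infty$ near $y_0$, the last with values in $\G_r^2$ for every $r<3$. Let $u_n,v_n,\sigma_n,V_n$ be the Taylor coefficients at a point $y_1$ near $y_0$. All constants below are uniform in $y_1$. Put
\[
b_n=\sup_{1\le r<2}(2-r)^n\norm{u_n}_r,\qquad e_n=\sup_{1\le r<2}(2-r)^{n+1}\norm{v_n}_r .
\]
We use \eqref{ode}, and \eqref{nag} with $r'-r=(2-r)/(n+2)$. This gives
\begin{equation}\label{rec}
\begin{aligned}
(n+1)b_{n+1}&\le\sum_{k\le n}|\sigma_k|e_{n-k},\\
e_{n+1}&\le C(n+1)b_n+\sum_{k\le n}(2|V_k|+b_k)b_{n-k}.
\end{aligned}
\end{equation}
Write $\ll$ for coefficientwise domination of formal power series in $h$, and let $\Phi=\sum_{n\ge1}(b_n+e_n)h^n$. The $l$-linear term in the expansion of $\mathcal R_i$ at $\bm u(y_1)$ has norm at most $C^{l+1}$. Also $\norm{u_n}_1\le b_n$ and $\norm{v_n}_1\le e_n$. Hence, for large $C_0$, each of the series
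\[
\sum|\sigma_n|h^n,\quad\sum|V_n|h^n,\quad\sum b_nh^n,\quad\sum e_nh^n
\]
is dominated by $\Theta=C_0(1-C_0\Phi)^{-1}$. The first line of \eqref{rec} gives $\sum nb_nh^n\ll h\Theta^2$. Inserting this in the second line, we find
\[
\Phi\ll C(h+h^2)(1-C_0\Phi)^{-2}.
\]
By induction on the coefficients, $\Phi$ is dominated by the solution of the corresponding equality which vanishes at $h=0$. That solution is analytic by the implicit function theorem. Thus $|\sigma_n|+|V_n|\le C^{n+1}$, uniformly in $y_1$.
\end{proof}

\section{Rigidity of localized solutions}

In this section we prove Theorem \ref{T1}. An \emph{expression} is a linear combination of terms built from the symbols $u$ and $v$ by multiplication and by applying $\D$. The \emph{depth} of a term is the largest number of nested operators $\D$ in it. We regard expressions as maps on pairs $(u,v)$ of smooth functions of $(t,x)$, all of whose derivatives are $O(1/w)$.

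Let $\mathcal C$ be the space of expressions $G$ such that, for every $y\in J$,
\[
\int_\R G(\bm u(y))(t,x)\,dx\quad\text{is independent of }t\in I .
\]
By \eqref{charge}, the expression $u$ belongs to $\mathcal C$.

A pair of expressions defines a vector field, which acts on expressions by directional differentiation. It obeys the Leibniz rule and commutes with $\D$. We need the fields
\[
X=(v,0),\qquad Y=(0,\NN(u)),\qquad W=(0,u),\qquad X_l=(v^l,0)\quad(l\ge1).
\]
For example, $Xu=v$ and $Xv=0$. By \eqref{ode},
\begin{equation}\label{chain}
\frac d{dy}G(\bm u(y))=(\sigma XG-YG-2VWG)(\bm u(y)).
\end{equation}
The fields which map $\mathcal C$ into itself form a Lie algebra $\mathfrak g$ under the commutator. The next lemma is where the failure of analyticity is used.

\begin{lemma}\label{lie}
Under {\rm(A)} or {\rm(B)}, the fields $X$, $Y$ and $X_l$, $l\ge1$, belong to $\mathfrak g$.
\end{lemma}
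\begin{proof}
Fix $t,t'\in I$, and let $\Psi_G=\int(G(t,x)-G(t',x))\,dx$. This is a polynomial on $\G_1^2$, because it involves only finitely many derivatives. If $G\in\mathcal C$, then \eqref{chain} gives
\[
\sigma\Psi_{XG}-\Psi_{YG}-2V\Psi_{WG}=0\quad\text{at }\bm u(y),\ y\in J .
\]

Assume (B). If $\Psi_{XG}(\bm u(y_0))\ne0$ for some $y_0\in J$, then $\sigma=\Psi_{YG}/\Psi_{XG}$ near $y_0$. By Lemma \ref{CK}, $\gamma$ is analytic near $y_0$, a contradiction. So $\Psi_{XG}$ vanishes on $J$, and then so does $\Psi_{YG}$. Since $t,t'$ are arbitrary, $X,Y\in\mathfrak g$.

Assume (A). The same argument, applied to $V$, gives $W\in\mathfrak g$ and $X-Y\in\mathfrak g$. Hence $S=[W,X-Y]=(u,-v)$ is in $\mathfrak g$. Write $Y=Y_1+Y_2$ with $Y_1=(0,\D u)$ and $Y_2=(0,u^2)$. Then
\[
[S,X]=-2X,\qquad[S,Y_1]=2Y_1,\qquad[S,Y_2]=3Y_2 .
\]
These eigenvalues are distinct, so each component of $X-Y_1-Y_2$ is in $\mathfrak g$. Again $X,Y\in\mathfrak g$.

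In both cases we compute
\begin{gather*}
[X,Y]=(-\NN(u),\ \D v+2uv),\qquad [X,[X,Y]]=(-2\D v-4uv,\ 2v^2),\\
[X_l,[X,[X,Y]]]=-(2l+4)X_{l+1}.
\end{gather*}
Since $X_1=X$, the lemma follows by induction.
\end{proof}

We call a pair $(u,v)\in\G_1^2$ \emph{admissible} if $\int G(u,v)\,dx$ is independent of $t$ for every $G\in\mathcal C$. By definition, $\bm u(y)$ is admissible for $y\in J$. Taylor's formula gives the finite sums
\[
G(u+hv,v)=\sum_k\frac{h^k}{k!}X^kG,\qquad G(u,v+h\NN(u))=\sum_k\frac{h^k}{k!}Y^kG .
\]
So Lemma \ref{lie} shows that, for $y\in J$ and $(u,v)=\bm u(y)$,
\begin{equation}\label{shear}
\bigl(u+h'v,\ v+h\NN(u+h'v)\bigr)\ \text{ is admissible for all }h,h'\in\R .
\end{equation}
We now extract explicit conservation laws by a high frequency limit.

\begin{lemma}\label{laws}
If $(u,v)$ is admissible, then $\int v^kv_x^{2j}\,dx$ is independent of $t$ for all $k\ge1$ and $j\ge0$.
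\end{lemma}
\begin{proof}
Since $v^k=X_ku\in\mathcal C$, the case $j=0$ is clear. Let $j\ge1$, and let $P$ and $P_0$ be polynomials vanishing at $0$. Then $P(v)\in\mathcal C$, and the field $Z=(P_0(v),0)$ is in $\mathfrak g$. Since $Xv=Zv=0$, we obtain
\begin{equation}\label{word}
ZY(XY)^{j-1}P(v)=\sum_{l=1}^jP^{(l)}(v)\,ZG_{j,l}\in\mathcal C .
\end{equation}
The expressions $G_{j,l}$ do not depend on $P$ or $P_0$. They are given by
\[
G_{1,1}=\NN(u),\qquad G_{j+1,l}=YXG_{j,l}+\NN(u)XG_{j,l-1},
\]
where $G_{j,l}=0$ unless $1\le l\le j$. The field $X$ does not increase depth, and $Y$ increases it by at most one. By induction, the terms of $G_{j,l}$ have depth at most $j-l+1$, and those of $G_{j,1}-\D^ju$ have depth at most $j-1$.

The integral of \eqref{word} is independent of $t$. By linearity and approximation by Taylor polynomials, this remains true for complex entire functions $P$ and $P_0$ vanishing at $0$. For $\mu\ge1$ we choose
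\[
P'(s)=s^ke^{-i\mu s},\qquad P_0(s)=\mu^{-2j}(e^{i\mu s}-1).
\]
Then $P^{(l)}(v)=O(\mu^{l-1})$.

The field $Z$ replaces one occurrence of $u$ at a time by $P_0(v)$. In the $C^n$ norms with weight $w$, the operator $\D$ loses two derivatives and $\mathcal T$ loses one. The weighted $C^n$ norm of $e^{i\mu v}-1$ is $O(\mu^{\max(n,1)})$. So the term of \eqref{word} with index $l\ge2$ is bounded by
\[
C\mu^{l-1}\mu^{2(j-l+1)-2j}w^{-1}=C\mu^{1-l}w^{-1}.
\]
For $l=1$, the same count gives
\[
ZG_{j,1}=\D^jP_0(v)+O(\mu^{-1}w^{-1})=(-1)^jv_x^{2j}e^{i\mu v}+O(\mu^{-1}w^{-1}).
\]
Thus \eqref{word} converges to $(-1)^jv^kv_x^{2j}$ in $L^1_x$ as $\mu\to\infty$.
\end{proof}

These conservation laws determine the shape of $v$.

\begin{lemma}\label{shape}
If $(u,v)$ is admissible and $v\ne0$, then $v_t+c(t)v_x=0$ on $I\times\R$, where $c(t)=-\int v_tv_x\,dx\big/\int v_x^2\,dx$.
\end{lemma}
\begin{proof}
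Since $\int v^2dx$ is constant, $v(t)\ne0$ for every $t$. Consider the image of the measure $v^2dx$ under the map $x\mapsto(v,v_x^2)$. It has compact support, and by Lemma \ref{laws} its moments do not depend on $t$. Hence the measure and its support do not depend on $t$. Recall that $v(t)$ is analytic and tends to $0$ at infinity. For $s\ne0$, the slice of the support over $s$ is therefore the finite set
\[
\Gamma_s=\{v_x(t,x)^2:\ v(t,x)=s\},
\]
and this set is independent of $t$.

Let $t_0$ be an interior point of $I$, and choose $x_0$ with $vv_x\ne0$ at $(t_0,x_0)$. Near this point we solve $v(t,\xi(t,s))=s$. The continuous function $t\mapsto v_x(t,\xi(t,s))^2$ takes values in $\Gamma_s$, so it is constant. Thus $\xi_s=1/v_x$ is independent of $t$, and so $\xi_t=-v_t/v_x$ is independent of $s$. This shows that $v_t(t_0)$ is a constant multiple of $v_x(t_0)$ near $x_0$. By analyticity the same holds on $\R$, and the multiple is $-c(t_0)$.
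\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) It suffices to prove the alternative on each compact interval $I\subset(t_1,t_2)$.

\emph{Case 1: $v=0$ for all $y\in J$.} By \eqref{ode}, $u=u_*(t,x)$ on $J$, and $\NN(u_*)+2V(y)u_*=0$ there. Under (A), $V$ is not constant on $J$, so $u_*=0$. Under (B), $\NN(u_*)=0$. In both cases $(u_*,0)$ solves \eqref{ode} on all of $\T_L$. Lemma \ref{uniq}, applied to $(u-u_*,v)$ with $q=u+u_*$, gives $u=u_*$ everywhere.

\emph{Case 2: $v(y_0)\ne0$ for some $y_0\in J$.} We first work at $y=y_0$. Fix $h'\in\R$ and put $g=\NN(u+h'v)$. By \eqref{shear} and Lemma \ref{shape}, for small $h$ we have
\[
(v+hg)_t+c(t,h)(v+hg)_x=0,
\]
where $c$ is smooth. Let $c(t)=c(t,0)$ and $D=\partial_t+c(t)\partial_x$. Then $Dv=0$, and differentiation in $h$ gives $Dg=-c_h(t,0)v_x$.

Let $\eta$ be a primitive of $c_h(\cdot,0)$. Both $\tilde g=g+\eta v_x$ and $v_x$ are annihilated by $D$. Hence
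\[
\int g^2dx=\int\tilde g^2dx-2\eta\int\tilde gv_x\,dx+\eta^2\int v_x^2\,dx
\]
is a quadratic polynomial in $\eta$ with coefficients independent of $t$. The left side is constant, because $\int(v+hg)^2dx$ is constant for each $h$. So the continuous function $\eta$ takes at most two values and is constant. We conclude that $D\NN(u+h'v)=0$ for every $h'$.

The coefficient of $h'$ in this identity gives $D(\D v+2uv)=0$. Since $Dv=0$, we have $\D v=v_{xx}-c(t)v$. Therefore
\[
(2Du-\dot c)\,v=0 .
\]
The zeros of $v(t)$ are isolated, so $2Du=\dot c$. Letting $x\to\infty$, we get $\dot c=0$ and $Du=0$.

Thus $c$ is constant, and $(Du,Dv)$ vanishes at $y_0$. By \eqref{charge}, $D\D u=\D Du$ for every $y$. So $(Du,Dv)$ solves the system of Lemma \ref{uniq} with $q=2u$. It vanishes identically, which means that $u=\varphi(x-ct,y)$.

(ii) By Lemma \ref{decay}, part (i) applies on every bounded interval. Suppose that $u=\varphi(x-ct,y)$. Then $c\ge\beta$ by \eqref{nonrad}, and integrating \eqref{eq} in $x$ gives $\varphi\in\mathcal S$.

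Otherwise (B) holds and $u$ solves the KdV equation. By Proposition \ref{gev}, it is smooth and of Schwartz class in $x$. We use the following result of Friederich \cite[Theorem 1.8]{Fr}, which rests on \cite{ES}. If a nonzero KdV solution has Schwartz data and satisfies
\[
\lim_{R\to\infty}\ \sup_{t\ge0}\int_{x<\beta t-R}u^2\,dx=0
\]
for some $\beta>0$, then it is a multi-soliton. That is, for some $0<c_1<\dots<c_n$,
\begin{equation}\label{multi}
u(t)-\sum_{i=1}^nQ_{c_i}(\cdot-c_it-x_i)\to0\quad\text{in }H^1(\R)\text{ as }t\to+\infty .
\end{equation}
The hypothesis follows from \eqref{nonrad} and continuity in $L^2$.
\end{proof}

A solution satisfying \eqref{multi} is unique \cite{Ma}. So if $n=1$, it is a line solitary wave. This gives the form of Theorem \ref{T1} that we use below:
\begin{equation}\label{one}
\begin{minipage}{0.85\textwidth}
\emph{If $U\ne0$ is nonradiating and $\norm{U(t)}_{L^2(|x-\rho(t)|>\delta t)}\to0$ as $t\to+\infty$, for some path $\rho$ and all $\delta>0$, then $U$ is a solitary wave.}
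\end{minipage}
\end{equation}

\section{Attraction to solitary waves}

In this section we prove Theorem \ref{T2}. Let $\X$ be the set of global solutions $U$ with $\sup_t\norm{U(t)}_{H^1}\le K$, with the topology of $C_{\rm loc}(\R;L^2_{\rm loc})$. By the theorems of Rellich and Ascoli, $\X$ is compact and metrizable. The translations $\tau_{s,z}U=U(\cdot+s,\cdot+z,\cdot)$ act continuously on $\X$.

We first show that a typical solution for an invariant measure has a single velocity.

\begin{lemma}\label{erg}
Let $S_t$ be a measurable, measure preserving flow on a measure space $(\mathcal Y,\mu)$. Let $\omega\mapsto U_\omega\in\X\setminus\{0\}$ be measurable, and suppose that $U_{S_t\omega}=\tau_{t,z}U_\omega$ for some $z=z(t,\omega)$. Assume that $\int\norm{U_\omega(0)}_{H^1}^2d\mu<\infty$. Then there is a function $c(\omega)$ with
\[
\int cM(U_\omega)\,d\mu=\int\mathcal F(U_\omega(0))\,d\mu,
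\]
such that for almost every $\omega$ and all $\delta>0$,
\begin{equation}\label{conc}
\lim_{t\to\pm\infty}\norm{U_\omega(t)}_{L^2(|x-c(\omega)t|>\delta|t|)}=0 .
\end{equation}
For almost every $\omega$ with $c(\omega)>0$, $U_\omega$ is a solitary wave with speed $c(\omega)$.
\end{lemma}
\begin{proof}
Let $e_R(g)=\inf_z\norm g_{H^1(|x-z|>R)}^2$. The functionals $M$, $\mathcal F$ and $e_R$ are translation invariant, and $e_R$ decreases to $0$ as $R\to\infty$. We apply Birkhoff's theorem to the finite invariant measure $M(U_\omega)\,d\mu$ and the functions $\mathcal F/M$ and $e_R$. We obtain a function $c$ with the stated integral such that, for almost every $U=U_\omega$,
\begin{equation}\label{birk}
\lim_{T\to\pm\infty}\frac1T\int_0^T\mathcal F(U(t))\,dt=cM,\qquad
\lim_{R\to\infty}\lim_{T\to\pm\infty}\frac1T\int_0^Te_R(U(t))\,dt=0 .
\end{equation}

Fix such a $U$. Let $\phi\ge0$ be smooth, with $\phi(0)=0$ and $\phi=1$ outside $(-\delta,\delta)$. For $T>1$ put
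\[
h(t)=\int\phi\Bigl(\frac{x-ct}T\Bigr)m_U\,dx,\qquad g(t)=\frac1M\int\phi'\Bigl(\frac{x-ct}T\Bigr)m_U\,dx .
\]
Then $|g|\le C$, and $|\dot g|\le C/T$ by \eqref{id}. On any interval of length $2R$, the function $\phi'((x-ct)/T)$ varies by at most $CR/T$. We compare it with its value at the center of an interval which almost attains $e_R(U(t))$. Then \eqref{id} gives
\[
\Bigl|T\dot h(t)-g(t)\bigl(\mathcal F(U(t))-cM\bigr)\Bigr|\le C\Bigl(\frac RT+e_R(U(t))\Bigr)\qquad(R\ge1).
\]
By \eqref{birk} and integration by parts, $T^{-1}\int_0^Tg\,(\mathcal F-cM)\,dt\to0$ as $T\to\infty$. Also $h(0)\to0$ by dominated convergence. Letting $T\to\infty$ and then $R\to\infty$, we get $h(T)\to0$. This is \eqref{conc} for $t\to+\infty$, and the proof for $t\to-\infty$ is the same.

If $c>0$, then \eqref{conc} implies \eqref{nonrad} with $\beta=c/2$. The last claim follows from \eqref{one}.
\end{proof}

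\begin{proof}[Proof of Theorem \ref{T2}(i)]
Let $\mathcal P$ be the set of paths on $\R$ with $\rho(0)=0$ and $\beta\le\dot\rho\le\beta^{-1}$. It is compact for locally uniform convergence. On $\X\times\mathcal P$ consider the continuous flow
\[
S_t(U,\rho)=\bigl(\tau_{t,\rho(t)}U,\ \rho(t+\cdot)-\rho(t)\bigr)
\]
and the continuous function $d(U)=\inf_{\varphi\in\mathcal S_K}\norm{U(0)-\varphi}_{L^2(|x|<R)}$.

Suppose that (i) fails along $T_n\to\infty$ and paths $\rho_n$. Take the time averages over $[0,T_n]$ along the orbits of $(\tau_{0,\rho_n(0)}u,\ \rho_n-\rho_n(0))$. A subsequence converges to an invariant probability measure $\mu$ with $\int d\,d\mu>0$.

We apply Lemma \ref{erg} on the invariant set $\{U\ne0\}$. By Poincar\'e recurrence, for almost every $(U,\rho)$ in this set there are $k\ge1$ and $s_n\to+\infty$ with
\[
\norm{U(s_n)}_{L^2(|x-\rho(s_n)|<k)}>1/k .
\]
Then \eqref{conc} forces $c=\lim\rho(s_n)/s_n\ge\beta$. So $U$ is a solitary wave, and $d=0$ almost everywhere. This is a contradiction.
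\end{proof}

Parts (ii) and (iii) follow from the next bound on the mass flux.

\begin{lemma}\label{flux}
Let $b>c_+(u)$ and $T_n\to\infty$. Let $\phi_n(t,x)$ satisfy $0\le\phi_n\le C$ and $|\nabla_{t,x}\phi_n|\le C/T_n$. Then
\[
\limsup_{n\to\infty}\frac1{T_n}\int_0^{T_n}\!\!\int_\R\phi_n(\f_u-bm_u)\,dx\,dt\le0 .
\]
\end{lemma}
\begin{proof}
We pass to a subsequence which attains the upper limit. On $\X$ define
\[
\mathfrak m(U)=\int_0^1m_U(0,x)\,dx,\quad \mathfrak f(U)=\int_0^1\f_U(0,x)\,dx,\quad \mathfrak e(U)=\norm{U(0)}^2_{H^1(0<x<1)} .
\]
Then $\mathfrak m$ is continuous, $\mathfrak f$ is upper semicontinuous, and $\mathfrak e$ is lower semicontinuous. Moreover $\mathfrak m+|\mathfrak f|\le C\mathfrak e$. On the locally compact space $\X_0=\X\setminus\{0\}$ consider the measures
\[
\nu_n=\frac1{T_n}\int_0^{T_n}\!\!\int_\R\phi_n(t,x)\,\delta_{\tau_{t,x}u}\,dx\,dt .
\]
The quantity in the lemma equals $\int(\mathfrak f-b\mathfrak m)\,d\nu_n+O(1/T_n)$.

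By conservation of mass, each compact subset of $\X_0$ lies in one of the compact sets $\{\int_{|x|<k}m_U(0)\ge1/k\}$. At each time $t$, the set of $x$ for which $\tau_{t,x}u$ lies in that set has measure at most $2k^2M(u)$. Hence a subsequence of $\nu_n$ converges vaguely to a Radon measure $\nu$. By the bound on $\nabla\phi_n$, the measure $\nu$ is invariant under all $\tau_{s,z}$. It satisfies $\int\mathfrak e\,d\nu<\infty$. It is carried by the closed invariant set $\Omega$ of limits of $\tau_{t,x}u$ with $t\to+\infty$.

By \eqref{cell}, $\mathfrak f-b\mathfrak m\le0$ outside a compact set $\{\mathfrak m\ge\epsilon\}$. We multiply by cutoffs in $C_c(\X_0)$ which equal $1$ on this set and increase to $1$. Upper semicontinuity and dominated convergence give
\[
\limsup\int(\mathfrak f-b\mathfrak m)\,d\nu_n\le\int(\mathfrak f-b\mathfrak m)\,d\nu .
\]

Each $U\in\X_0$ has exactly one translate in $x$ which lies in
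\[
\mathcal Y=\Bigl\{U\in\X_0:\int\tanh(x)\,m_U(0,x)\,dx=0\Bigr\}.
\]
This gives a Borel identification $\X_0=\mathcal Y\times\R$. Invariance in $x$ gives $\nu=\mu\otimes dz$ for a $\sigma$-finite measure $\mu$. Invariance in $t$ shows that $\mu$ is preserved by time translation followed by recentering. The integrals of $\mathfrak m$, $\mathfrak f$, $\mathfrak e$ against $\nu$ are the integrals of $M$, $\mathcal F$, $\norm{\cdot}_{H^1}^2$ at time $0$ against $\mu$. By Lemma \ref{erg},
\[
\int(\mathfrak f-b\mathfrak m)\,d\nu=\int(c-b)M\,d\mu .
\]
Almost every $U$ with $c>0$ is a solitary wave in $\Omega$ with speed $c$. So $c\le c_+(u)<b$ almost everywhere, and the last integral is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii) and (iii)]
Let $b>c_+(u)$ and $\delta>0$. Take a smooth nondecreasing function $\phi$ with $\phi=0$ on $(-\infty,\delta/2]$ and $\phi=1$ on $[\delta,\infty)$. By \eqref{id},
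\begin{align*}
\int_{x>(b+\delta)T}m_u(T)\,dx\le{}&\int\phi\Bigl(\frac xT\Bigr)m_u(0)\,dx\\
&+\frac1T\int_0^T\!\!\int\phi'\Bigl(\frac{x-bt}T\Bigr)(\f_u-bm_u)\,dx\,dt+O(T^{-2}).
\end{align*}
By Lemma \ref{flux}, the left side tends to $0$. This proves (ii).

For $g\in H^1(\Sigma)$ put
\[
A=\int g_x^2,\qquad B=\int(\gamma g_y^2-2Vg^2)\ge0,\qquad P=\int g^3 .
\]
The function $\tilde g(x,y)=\frac23g(\frac49x,y)$ has the same mass as $g$, and $E(\tilde g)=\frac8{81}A+\frac12B-\frac29P$. Hence
\[
\tfrac92E_*(M(g))-7E(g)\le\tfrac92E(\tilde g)-7E(g)=-\tfrac{55}{18}A-\tfrac54B+\tfrac43P\le\mathcal F(g).
\]
Lemma \ref{flux} with $\phi_n=1$ now gives $\frac92E_*(M(u))-7E_0\le bM(u)$ for every $b>c_+(u)$. This proves (iii).
\end{proof}

\section{Resolution of separating packets}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $a$ and $\varepsilon_0$ from Lemma \ref{mono}(ii), and put $\rho_0(t)=\rho_1(t)+(C_*+\delta)t$. By Lemma \ref{mono}(i), for every $A$,
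\begin{equation}\label{right}
\I(t,\rho_0(t)-A)\le\I(0,\rho_1(t)+\delta t-A)\to0\qquad(t\to+\infty).
\end{equation}

Fix $0\le j\le N$ and $A>R$, and let $z_j=(\rho_j+\rho_{j+1})/2$. Take $s$ so large that all the gaps $\rho_i(s)-\rho_{i+1}(s)$ exceed $2A$. For $s'$ much larger than $s$, define on $[s,s']$
\[
z(t)=\min\Bigl\{\max\Bigl\{\rho_j(t)-A-\frac\beta2(t-s),\ z_j(t)\Bigr\},\ \rho_{j+1}(t)+A+\frac\beta2(s'-t)\Bigr\}.
\]
Then $\dot z\ge\beta/2$, $z(s)=\rho_j(s)-A$ and $z(s')=\rho_{j+1}(s')+A$. By the hypothesis, the distance from $z(t)$ to $B(t)$ is at least
\[
A-R+\tfrac12\min(\beta,\delta)\min(t-s,\ s'-t).
\]
Lemma \ref{mono}(ii) therefore gives
\begin{equation}\label{gap}
\limsup_{t\to+\infty}\I(t,\rho_{j+1}(t)+A)\le\liminf_{t\to+\infty}\I(t,\rho_j(t)-A)+Ce^{-aA},
\end{equation}
with $C$ independent of $A$. Since $\I$ is nonincreasing in $z$ and $A$ is arbitrary, $\I(t,z_j(t))$ has a limit $\ell_j$. Next, $\psi(x-z)-\psi(x-z')\ge1/4$ on $[z,z']$ when $z'-z$ is large. So \eqref{gap} also gives
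\begin{equation}\label{empty}
\limsup_{t\to+\infty}\int_{\rho_{j+1}(t)+A}^{\rho_j(t)-A}m_u(t,x)\,dx\le Ce^{-aA}.
\end{equation}

Let $1\le j\le N$ and $t_n\to+\infty$. Along a subsequence, $\tau_{t_n,\rho_j(t_n)}u\to U$ in $\X$. We may also assume that $\rho_j(t_n+\cdot)-\rho_j(t_n)$ converges to a path $\rho$, which satisfies $\dot\rho\ge\beta$. By \eqref{empty},
\[
\int_{|x-\rho(t)|>A}m_U(t,x)\,dx\le Ce^{-aA}\qquad(t\in\R,\ A>R).
\]
So $U$ is nonradiating, and \eqref{one} gives $U(0)\in\mathcal S\cup\{0\}$. By \eqref{empty}, we also have $M(U)=\ell_j-\ell_{j-1}$.

Let $\mathcal K_j$ be the set of all these limits $U(0)$. It is the set of limit points of a continuous precompact curve in $L^2_{\rm loc}$, so it is compact and connected in $L^2_{\rm loc}$. The uniform decay gives the same properties in $L^2$. Choose $\varphi_j(t)\in\mathcal K_j$ nearest to $u(t,\cdot+\rho_j(t),\cdot)$ for a metric of $L^2_{\rm loc}$. Then the difference in Theorem \ref{T3} tends to $0$ on the sets $|x-\rho_j(t)|<A$. On the rest of $\{x>bt\}$, the upper limit of its squared norm is at most $Ce^{-aA}$, by \eqref{right} and \eqref{empty}. We conclude by letting $A\to\infty$.
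\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $\epsilon$ be the supremum in the statement. By Lemma \ref{decay} and Proposition \ref{gev}, all $x$-derivatives of $\varphi$ are in $H^1$. The implicit function theorem gives a Lipschitz path $\rho_1$ with
\[
\bigl(u(t,\cdot+\rho_1(t),\cdot),\varphi_x\bigr)_{L^2}=0,\qquad\norm{u(t,\cdot+\rho_1(t),\cdot)-\varphi}_{H^1}\le C\epsilon .
\]
Differentiating the first relation gives $|\dot\rho_1-c|\le C\epsilon$. So Theorem \ref{T3} applies with $N=1$ if $\epsilon$ is small and $R$ is large.

Now assume (B), and let $\varphi=Q_c$. The nonpositive spectrum of $\mathcal L_c=-\partial_x^2+c-2Q_c$ consists of the simple eigenvalues $-5c/4$ and $0$. If $5c/4$ is not an eigenvalue of $H$, then $\mathcal L_c+H$ is a Fredholm operator from $H^1$ to $H^{-1}$ whose kernel is spanned by $Q_c'$.

Let $\tilde\varphi\in\mathcal K_1$ have speed $\tilde c$. Then $\norm{\tilde\varphi-Q_c}_{H^1}\le C\epsilon$, and testing its equation against $Q_c$ gives $|\tilde c-c|\le C\epsilon$. The function $\eta=\tilde\varphi-Q_{\tilde c}$ is orthogonal to $Q_c'$ and satisfies
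\[
\norm{(\mathcal L_c+H)\eta}_{H^{-1}}\le C\epsilon\norm\eta_{H^1}.
\]
Hence $\eta=0$ for small $\epsilon$. Finally, $M(Q_{\tilde c})$ is strictly increasing in $\tilde c$ and $M$ is constant on $\mathcal K_1$. So $\mathcal K_1$ has one element.
\end{proof}

\end{document}
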